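\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\title[Generic generation with prescribed vanishing]
{On generic generation of direct images with prescribed vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}
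\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $H$ be a nef and big Cartier divisor on a smooth projective $n$-fold $Y$,
and let $\mathcal E$ be a tensor power of the direct image of a relative log
pluricanonical sheaf. We prove that $\mathcal E\otimes\cO_Y(K_Y+(n+1)H)$ is
generically generated by sections which vanish along an arbitrary subscheme to
a prescribed order, and our bound for this order is sharp. As a consequence,
the sheaf is generated at $H^n$ general points simultaneously. If $H^n\geq 2$,
then $\mathcal E\otimes\cO_Y(K_Y+nH)$ is already generically generated. No
double duals are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujita's freeness conjecture asserts that $K_Y+(n+1)H$ is free for every ample
divisor $H$ on a smooth projective variety $Y$ of dimension $n$. Angehrn and
Siu \cite{AS} proved it with a quadratic bound in place of $n+1$, Han \cite{H}
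obtained a linear bound, and a proof of the conjecture is given in the recent
preprint \cite{O}. Popa and Schnell \cite{PS} proposed a version for direct
images of pluricanonical sheaves, which was studied in \cite{De}, \cite{DM},
\cite{I}, and \cite{Fn}. We work in the framework of \cite{Fn}.

\begin{setting}\label{set}
Let $Y$ be a smooth projective variety of dimension $n\geq 1$, and let $H$ be a
nef and big Cartier divisor on $Y$. Let $f\colon X\to Y$ be a surjective
morphism, where $X$ is normal and projective. Let $\Delta\geq 0$ be an
$\mathbb R$-divisor such that $K_X+\Delta$ is $\mathbb R$-Cartier and
$(X,\Delta)$ is log canonical over the generic point of $Y$. We fix positive
integers $k$ and $s$ and a Cartier divisor
$L\sim_{\mathbb R}k(K_{X/Y}+\Delta)$, and we put
$$
\mathcal E=\bigotimes^s f_*\cO_X(L),\qquad
\mathcal E_l=\mathcal E\otimes\cO_Y(K_Y+lH).
$$
\end{setting}

Fujino deduced the following result from his theory of mixed-$\omega$-sheaves.

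\begin{thm}[{Fujino, \cite[Theorems 1.8 and 1.9]{Fn}}]\label{thm-fujino}
The double dual $\mathcal E_l^{**}$ is generically generated by global sections
for $l\geq n^2+\min\{2,k\}$. If $|H|$ is free, then $l\geq n+1$ is enough.
\end{thm}

We show that $l\geq n+1$ is always enough, and that the generating sections can
be required to vanish to high order along any given subscheme. Let
$0\neq\mathfrak a\subsetneq\cO_Y$ be a coherent ideal sheaf, and let
$\pi\colon\widetilde Y\to Y$ be a log resolution with
$\mathfrak a\cO_{\widetilde Y}=\cO_{\widetilde Y}(-E)$. The average and the
maximal order of vanishing of $H$ along $\mathfrak a$ are the positive numbers
$$
S(H,\mathfrak a)=\frac1{H^n}\int_0^\infty\vol(\pi^*H-xE)\,dx,\qquad
T(H,\mathfrak a)=\sup\{x\mid \pi^*H-xE\text{ is big}\}.
$$
They are familiar from Diophantine approximation and K-stability (see
\cite{MR}, \cite{FO}, and \cite{BJ}). We write $\mathcal J(\mathfrak a^c)$ for
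the multiplier ideal. Here is our main result.

\begin{thm}\label{thm-main}
In Setting \ref{set}, let $l\geq n+1$ be an integer and let
$0\neq\mathfrak a\subsetneq\cO_Y$ be a coherent ideal sheaf. If
\begin{equation}\label{eq-main}
0\leq c<(n+1)S(H,\mathfrak a)+(l-n-1)T(H,\mathfrak a),
\end{equation}
then $\mathcal E_l\otimes\mathcal J(\mathfrak a^c)$ is generically generated by
global sections. In particular, so is $\mathcal E_l$.
\end{thm}

Condition \eqref{eq-main} is sharp for all $n$ and $l$: for every linear
subspace of $\mathbb P^n$ it is necessary as well as sufficient (see Example
\ref{ex-linear}). Ideals of points give the next statement.

\begin{cor}\label{cor-points}
In Setting \ref{set}, let $l\geq n+1$.
\begin{itemize}
\item[(1)] Let $y_1,\dots,y_N$ be distinct closed points of $Y$, and let
$m_1,\dots,m_N$ be positive integers with $\sum_i(m_i+n-1)^n<(l-1)^nH^n$. Then
$\mathcal E_l\otimes\prod_i\mathfrak m_{y_i}^{m_i}$ is generically generated by
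global sections.
\item[(2)] If $r\leq\lceil(\frac{l-1}{n})^nH^n\rceil$ and $y_1,\dots,y_r$ are
general points of $Y$, then
$$
H^0(Y,\mathcal E_l)\to\bigoplus_{i=1}^r\mathcal E_l\otimes\CC(y_i)
$$
is surjective. In particular,
$h^0(Y,\mathcal E_{n+1})\geq H^n\cdot\rank\mathcal E$.
\end{itemize}
\end{cor}

As far as we know, Theorem \ref{thm-main} and Corollary \ref{cor-points} are new
even when $f$ is the identity and $H$ is ample. For the identity they give
$$
h^0(Y,\cO_Y(K_Y+(n+1)H))\geq H^n .
$$
If no vanishing is prescribed, then we can go below Fujita's bound.

\begin{thm}\label{thm-n}
In Setting \ref{set}, assume that $H^n\geq 2$. Then $\mathcal E_l$ is
generically generated by global sections for every $l\geq n$.
\end{thm}

Together with Examples \ref{ex-linear} and \ref{ex-scroll}, these theorems
determine the best bound in Theorem \ref{thm-fujino} for each dimension and each
degree. It is $n+1$ if $H^n=1$, and $n$ if $H^n\geq2$. They also prove the
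generic generation predicted in \cite[Conjecture 1.5]{Fn}. We do not treat the
more precise part of that conjecture, which concerns the locus of generation.
Two further questions that we leave open are stated in Remark \ref{rem-open}.

\medskip

We now describe the proof and the origin of its ingredients. As usual, we look
for a divisor $D\sim_\QQ tH$ with $t<l$ which has a point as a log canonical
center. The new requirement is that $D$ vanish along $\mathfrak a$ to order $c$.
A basis type divisor in the sense of Fujita--Odaka \cite{FO} which is adapted to
$\mathfrak a$ has order close to $S(H,\mathfrak a)$. We must cut down the log
canonical centers without losing any of this order. We therefore keep equal
weights on all the elements of a basis, and postpone the choice of the bases
until the end, by means of the refinements of Abban and Zhuang \cite{AZ}. On a
center $Z$ we do not use the restricted linear system, for which we have no
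control along $\mathfrak a$. We use the leading Taylor coefficients along $Z$ of
the original sections. Differentiation with respect to parameters, in the spirit
of Ein--K\"uchle--Lazarsfeld \cite{EKL}, shows that these coefficients extend to
$Y$ with at least the original order along $\mathfrak a$.

The total cost is bounded by applying the Brunn--Minkowski inequality to initial
exponents in the directions tangent to a center, uniformly in the center. This
idea is taken from \cite{O}, where it is used with exponential weights, and it is
the source of the constant $n+1$. We prove the form that we need, and no result
of \cite{O} is assumed. The passage to direct images rests on Fujino's
fundamental theorem \cite[Theorem 9.3]{Fn}. Double duals are removed by an
analogue of the subadditivity theorem of \cite{DEL}.

Section \ref{sec2} lists the results that we quote. Section \ref{sec3} sets up
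refinements, and Section \ref{sec4}, the heart of the paper, constructs the
divisor $D$. Section \ref{sec5} deals with direct images. The proofs are
completed in Section \ref{sec6}, which also contains the examples.

All varieties are irreducible and defined over $\CC$.

\section{Preliminaries}\label{sec2}

For singularities of pairs and multiplier ideals we refer to \cite{KM} and
\cite{L}. We abbreviate simple normal crossing to snc. For a $\QQ$-divisor $D$ on
$Y$, we write $D\succeq c\,\mathfrak a$ if $\pi^*D\geq cE$, with $\pi$ and $E$ as
in Section \ref{sec1}. This does not depend on $\pi$ and is preserved by
pull-back under finite covers.

\begin{defn}[Log families]\label{def-family}
Let $W$ be a smooth projective variety. A {\em log family} $g\colon(V,B)\to W$
consists of a finite disjoint union $V$ of smooth projective varieties, a reduced
snc divisor $B$ on $V$, and a morphism $g$ which maps every stratum of $(V,B)$
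onto $W$. The components of $V$ count as strata. We call $g_*\cO_V(K_{V/W}+B)$
the {\em Hodge sheaf} of the log family.

A coherent sheaf $\mathcal G$ on $W$, possibly with torsion, is {\em dominated}
if there is a generically surjective morphism from the Hodge sheaf of a log
family to $\mathcal G$.
\end{defn}

A mixed-$\omega$-sheaf $\mathcal F$ on $W$ is a direct summand of
$g_*\cO_V(K_V+B)$, where $V$ is a smooth projective variety mapping onto $W$ and
$B$ is any reduced snc divisor. Then $\mathcal F\otimes\omega_W^{-1}$ is
dominated. Indeed, one obtains a log family by blowing up $V$ and discarding the
vertical part of the boundary (see Step 1 of the proof of \cite[Lemma 7.7]{Fn}).

\begin{thm}\label{thm-hodge}
Let $g\colon(V,B)\to W$ be a log family.
\begin{itemize}
\item[(1)] {\rm(\cite[Lemma 7.4]{Fn})} Let $B^+\geq0$ be a $\QQ$-divisor with snc
support and $\lfloor B^+\rfloor=B$. Let $N$ be a Cartier divisor with
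$N-(K_V+B^+)\sim_\QQ g^*P$, where $P$ is nef and big. Then
$H^i(W,g_*\cO_V(N))=0$ for $i>0$.
\item[(2)] {\rm(\cite[Theorem 5.1]{FF})} If all the strata are smooth over the
complement of an snc divisor on $W$, then the Hodge sheaf is locally free.
\end{itemize}
\end{thm}

\begin{thm}[Fujino]\label{thm-fund}
In Setting \ref{set}, assume that $f_*\cO_X(L)\neq0$. If $k\geq2$ and $A$ is a
big Cartier divisor on $Y$, then
$$
\cO_Y(K_Y+A)\otimes(f_*\cO_X(L))^{**}
$$
contains a mixed-$\omega$-sheaf of full rank. If $k=1$ and $A$ is ample, then the
same is true without the double dual.
\end{thm}

The first assertion is a special case of \cite[Theorem 9.3]{Fn}, combined with
\cite[Lemma 5.6]{Fn}. The second is Step 1 of the proof of
\cite[Theorem 1.9]{Fn}, combined with \cite[Lemmas 5.6 and 5.7]{Fn}.

We also need inversion of adjunction in the following form.

\begin{lem}\label{lem-inv}
Let $D$ and $D'$ be effective $\QQ$-divisors on a smooth quasi-projective variety
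$Y$ such that $(Y,D)$ is log canonical. Let $\mu\colon Y'\to Y$ be a log
resolution of $D+D'$, and write
$$
K_{Y'}+B=\mu^*(K_Y+D),\qquad B'=B+\mu^*D'.
$$
Let $F$ be a stratum of $B^{=1}$ which is not contained in $\Supp\mu^*D'$. If
every component of $B'$ meeting $F$ has coefficient at most one, then $(Y,D+D')$
is log canonical near $\mu(F)$.
\end{lem}

\begin{proof}
The hypotheses are preserved if we blow up $F$ and replace it with the
exceptional divisor. So we may suppose that $F$ is a divisor. If $F$ is
$\mu$-exceptional, then \cite[Corollary 1.4.3]{BCHM} gives a projective
birational morphism $Y''\to Y$ from a normal variety whose only exceptional
divisor is the transform $F''$ of $F$. Otherwise we put $Y''=Y$ and
$F''=\mu(F)$. Since $Y$ is smooth, the exceptional locus of $Y''\to Y$ has pure
codimension one. Hence $F''$ is the whole preimage of $\mu(F)$ in both cases.

The crepant pull-back $B''$ of $D+D'$ to $Y''$ is effective and contains $F''$
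with coefficient one. The pair which it induces on the normalization of $F''$ is
crepant birational to $(F,(B'-F)|_F)$, so it is log canonical. By Kawakita's
theorem \cite{Ka}, $(Y'',B'')$ is log canonical near $F''$.
\end{proof}

\section{Systems and their refinements}\label{sec3}

In this section $Y$ is a smooth projective variety defined over a countable
algebraically closed subfield $\Bbbk$ of $\CC$. We put
$$
\mathcal R=\CC\otimes_\Bbbk\Bbbk(Y)\subset\CC(Y).
$$
A closed subvariety of $Y$ is {\em $\Bbbk$-dense} if it lies in no proper closed
subset of $Y$ defined over $\Bbbk$. Such subvarieties correspond to the prime
ideals of $\mathcal R$. A subvariety which contains a $\Bbbk$-dense one is
$\Bbbk$-dense. Since $\Bbbk$ is countable, every nonempty open subset of a
$\Bbbk$-dense subvariety contains a $\Bbbk$-dense closed point.

\begin{defn}[Admissible fields]
An {\em admissible field} is a finitely generated extension $K$ of $\CC$ together
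with a $\CC$-algebra homomorphism $\iota\colon\mathcal R\to K$. Its {\em center}
is the $\Bbbk$-dense subvariety $Z$ defined by $\ker\iota$. Thus
$\CC(Z)\subset K$. A {\em model} of $K$ is a smooth projective variety with
function field $K$ on which the rational map to $Z$ is a morphism.

A divisorial valuation $w\colon K^*\to\mathbb Z$ is {\em admissible} if it is
nonnegative on $\iota(\mathcal R)$. Equivalently, the corresponding prime divisor
on a model has $\Bbbk$-dense image in $Y$. The residue field $K_w$ is then an
admissible field, and its center is this image.
\end{defn}

Let $w$ be admissible and fix a uniformizer $u$. The {\em leading term} of
$\varphi\in K^*$ is the residue class $\overline\varphi\in K_w^*$ of
$u^{-w(\varphi)}\varphi$. For a finite-dimensional $\CC$-subspace
$\Lambda\subset K$ and $\nu\in\mathbb Z$, we put
$$
\Lambda_\nu=\{\overline\varphi\mid\varphi\in\Lambda,\ w(\varphi)=\nu\}\cup\{0\},
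\qquad w(\Lambda)=\sum_\nu\nu\dim\Lambda_\nu .
$$
The spaces $\Lambda_\nu\subset K_w$ are the graded pieces of the filtration of
$\Lambda$ by $w$. In particular, $\sum_\nu\dim\Lambda_\nu=\dim\Lambda$.

\begin{defn}[Systems]
A {\em system} in $K$ is a finite family
$\mathcal D=(\Lambda_i'\subset\Lambda_i,\,b_i)_i$, where $\Lambda_i'$ and
$\Lambda_i$ are finite-dimensional $\CC$-subspaces of $K$ and
$b_i\in\QQ_{\geq0}$. The sum of two systems is their disjoint union, and
$\sigma\mathcal D$ is obtained by multiplying every $b_i$ by $\sigma$. A
{\em member} of $\mathcal D$ is a formal sum
$$
D=\sum_ib_i\sum_{\varphi\in\mathcal B_i}(\varphi),
$$
where $\mathcal B_i\subset\Lambda_i$ maps bijectively onto a basis of
$\Lambda_i/\Lambda_i'$. It defines a $\QQ$-divisor on every model of $K$. We
define $w(D)$ and $\overline D$ term by term. We put
$$
w(\mathcal D)=\sum_ib_i\bigl(w(\Lambda_i)-w(\Lambda_i')\bigr),\qquad
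\mathcal D_w=\bigl((\Lambda_i')_\nu\subset(\Lambda_i)_\nu,\,b_i\bigr)_{i,\nu}.
$$
The system $\mathcal D_w$ in $K_w$ is the {\em refinement} of $\mathcal D$ by
$w$.
\end{defn}

This is a finite-dimensional variant of the refinement in \cite{AZ}.

\begin{lem}\label{lem-member}
Every member $D$ of $\mathcal D$ satisfies $w(D)\leq w(\mathcal D)$. Every member
of $\mathcal D_w$ equals $\overline D$ for some member $D$ of $\mathcal D$ with
$w(D)=w(\mathcal D)$.
\end{lem}

\begin{proof}
A basis of $\Lambda$ has at most $\sum_{\nu'\geq\nu}\dim\Lambda_{\nu'}$ elements
of value at least $\nu$. So the sum of its values is at most $w(\Lambda)$. If we
lift a basis of each $\Lambda_\nu$ to elements of value $\nu$, then we get a
basis of $\Lambda$ for which equality holds. Fix a basis of this special kind for
each $\Lambda_i'$. Its union with $\mathcal B_i$ is a basis of $\Lambda_i$, which
gives the first assertion. Its union with lifts of the functions in a member of
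$\mathcal D_w$ is a basis of $\Lambda_i$ of the special kind, which gives the
second.
\end{proof}

Let $\omega$ be a nonzero rational differential form of top degree of $K$ over
$\CC$, and put $a_\omega(w)=1+\ord_w\omega$. We say that $(\omega,\mathcal C)$ is
{\em log canonical} if
$$
w(\mathcal C)\leq a_\omega(w)\quad\text{for every admissible }w.
$$
For a member $C$, the number $a_\omega(w)-w(C)$ is the log discrepancy of $w$
with respect to $C-\Div\omega$. Take a model on which this divisor has snc
support. The components whose images are not $\Bbbk$-dense lie over a proper
closed subset of $Y$ defined over $\Bbbk$, and no admissible valuation is
centered over that subset. Hence the log discrepancies of all admissible
valuations are nonnegative if and only if every component with $\Bbbk$-dense
image has coefficient at most one.

\begin{lem}\label{lem-threshold}
Assume that $(\omega,\mathcal C)$ is log canonical.
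\begin{itemize}
\item[(1)] Let $w$ be admissible with $w(\mathcal C)=a_\omega(w)$, and let
$\omega_w$ be the Poincar\'e residue of $u^{-a_\omega(w)}\omega$. Then
$(\omega_w,\mathcal C_w)$ is log canonical.
\item[(2)] Let $\mathcal D$ be a system whose spaces lie in $\iota(\mathcal R)$,
and assume that some admissible valuation is positive on $\mathcal D$. Then there
are $\sigma\in\QQ_{\geq0}$ and an admissible $w$ such that
$(\omega,\mathcal C+\sigma\mathcal D)$ is log canonical,
$w(\mathcal C+\sigma\mathcal D)=a_\omega(w)$, and $w(\mathcal D)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem-member}, a member of $\mathcal C_w$ has the form
$\overline C$ with $w(C)=a_\omega(w)$. Take a model on which $w$ is a prime
divisor $F$ and $C-\Div\omega$ has snc support. The coefficient of $F$ is one,
and
\begin{equation}\label{eq-adj}
(C-\Div\omega-F)|_F=\overline C-\Div\omega_w .
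\end{equation}
A component of this divisor with $\Bbbk$-dense image is cut out by a component of
$C-\Div\omega$ with $\Bbbk$-dense image. So its coefficient is at most one. This
holds for all the members of $\mathcal C_w$, and Lemma \ref{lem-member} gives (1).

(2) For members $C$ of $\mathcal C$ and $D$ of $\mathcal D$, put
$$
\sigma(C,D)=\inf\left\{\frac{a_\omega(w)-w(C)}{w(D)}\ \middle|\
w\text{ is admissible and }w(D)>0\right\}\in[0,\infty].
$$
If it is finite, then it is attained by a component of the total support on any
log resolution of $C$, $D$, and $\Div\omega$. The pairs $(C,D)$ are parametrized
by a variety. By resolution in families and noetherian induction, we can choose
the resolutions so that only finitely many triples $(a_\omega(w),w(C),w(D))$
occur for these components. Thus $\sigma(C,D)$ takes finitely many values. Let
$\sigma<\infty$ be the least one, attained by $C$, $D$, and $w$.

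Admissible valuations are nonnegative on the members of $\mathcal D$. Therefore
$(\omega,\mathcal C+\sigma\mathcal D)$ is log canonical by Lemma
\ref{lem-member}. Finally, $w(\mathcal D)\geq w(D)>0$ and
$a_\omega(w)=w(C+\sigma D)\leq w(\mathcal C+\sigma\mathcal D)\leq a_\omega(w)$.
\end{proof}

Let $K$ be an admissible field whose center $Z$ has dimension $d>0$. For a
general closed point $x$ of a model $W$, let $v_x$ be the order of vanishing
along the component through $x$ of the fiber of $W\to Z$. For a given $\omega$
and general $x$, we have $a_\omega(v_x)=d$. Every dense open subset of $W$
contains a point $x$ with $\Bbbk$-dense image, and then $v_x$ is admissible.

\begin{defn}[Level]
A {\em descendant} of a system is obtained from it by finitely many, possibly
zero, refinements by admissible valuations and finitely generated field
extensions. A system has {\em level at least $\sigma$} if the following holds.
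For every descendant $\mathcal D'$ in a field whose center has dimension $d>0$,
we have $v_x(\mathcal D')\geq\sigma d$ for general $x$.
\end{defn}

Lower bounds for the level pass to descendants and behave linearly under sums and
scaling. By testing with $v_x$, we obtain:

\begin{lem}\label{lem-level}
Assume that the center of $K$ has positive dimension. If $(\omega,\mathcal C)$ is
log canonical and $\mathcal C$ has level at least $\sigma$, then $\sigma\leq1$.
\end{lem}

The last lemma of this section is the reason for working with $\Bbbk$-dense
subvarieties.

\begin{lem}\label{lem-diff}
Let $Z\subset Y$ be a $\Bbbk$-dense subvariety. There is a sequence of admissible
valuations, with uniformizers, which leads from $\CC(Y)$ to the residue field
$\CC(Z)$ and has the following property. If $G\subset\mathcal R$ is a
$\CC$-subspace spanned by elements of $\Bbbk(Y)$, then the iterated leading term
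of every nonzero $\varphi\in G$ belongs to the image $G|_Z$ of $G$ in $\CC(Z)$.
\end{lem}

\begin{proof}
If $Z=Y$, we take the empty sequence. Let $Z$ have codimension $b>0$. Put
$K=\CC(Z)$, and let $\mathfrak n$ be the maximal ideal of $\cO_{Y,Z}$. This ring
is a localization of $\mathcal R$, so its conormal sequence over $\Bbbk$ reads
$$
0\to\mathfrak n/\mathfrak n^2\to
(\Omega_{\CC/\Bbbk}\otimes_\CC K)\oplus
(\Omega_{\Bbbk(Y)/\Bbbk}\otimes_{\Bbbk(Y)}K)\to\Omega_{K/\Bbbk}\to0 .
$$
It is exact on the left because the characteristic is zero. For the same reason
the extension $\Bbbk(Y)\subset K$ is separable, so the second summand injects
into $\Omega_{K/\Bbbk}$. It follows that $\mathfrak n/\mathfrak n^2$ injects into
the first summand. Hence there are $\Bbbk$-derivations
$\partial_1,\dots,\partial_b$ of $\CC$ whose $\Bbbk(Y)$-linear extensions to
$\cO_{Y,Z}$ induce a basis of the dual of $\mathfrak n/\mathfrak n^2$. Choose
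generators $u_1,\dots,u_b$ of $\mathfrak n$ with
$\partial_iu_j\equiv\delta_{ij}$ modulo $\mathfrak n$. Then
$\partial_i\mathfrak n^a\subset\mathfrak n^{a-1}$, and $\partial_i$ induces the
$K$-linear derivation $\partial/\partial u_i$ on
$\bigoplus_a\mathfrak n^a/\mathfrak n^{a+1}=K[u_1,\dots,u_b]$.

Let $\varphi\in G$ have order $a$ along $Z$. For $|\alpha|=a$, the coefficient of
$u^\alpha$ in its initial form is $(\partial^\alpha\varphi)|_Z/\alpha!$. It lies
in $G|_Z$ because $\partial_iG\subset G$.

Now take $\ord_Z$ with the uniformizer $u_1$. Its residue field is
$K(u_2/u_1,\dots,u_b/u_1)$. Then take successively the orders in
$u_2/u_1,\dots,u_b/u_1$, with these elements as uniformizers. The last residue
field is $K$, and the iterated leading term of $\varphi$ is one of the
coefficients of its initial form.
\end{proof}

\section{Log canonical centers with prescribed vanishing}\label{sec4}

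The aim of this section is the following theorem.

\begin{thm}\label{thm-div}
Let $H$ be a nef and big Cartier divisor on a smooth projective variety $Y$ of
dimension $n\geq1$, and let $0\neq\mathfrak a\subsetneq\cO_Y$. Let $t$ and
$c\geq0$ be rational numbers which satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $t>n+1-\eta$ and $c<(1-\eta)(n+1)S(H,\mathfrak a)$ for some rational
number $0\leq\eta<1$;
\item[(ii)] $t>n-1+(H^n)^{-1/n}$ and $c=0$.
\end{itemize}
Then for every dense open set $U\subset Y$ there are a closed point $y\in U$ and
an effective $\QQ$-divisor $D\sim_\QQ tH$ such that $D\succeq c\,\mathfrak a$,
the pair $(Y,D)$ is log canonical near $y$, and $\{y\}$ is a log canonical center
of $(Y,D)$.
\end{thm}

We begin with a lemma on lattice points, modeled on the counting arguments in
\cite{O}. We write $\mathbb N=\mathbb Z_{\geq0}$ and $|\alpha|=\sum_i\alpha_i$.

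\begin{lem}\label{lem-lattice}
Let $d\geq1$. Every finite set $P\subset\mathbb N^d$ satisfies
\begin{equation}\label{eq-moment}
\sum_{\alpha\in P}|\alpha|\geq
\Bigl(\frac d{d+1}(d!\,\#P)^{1/d}-\frac d2\Bigr)\#P .
\end{equation}
Let $\kappa>0$, and let $\Gamma,P_0,\dots,P_M\subset\mathbb N^d$ be finite sets
with $d!\,\#\Gamma\geq\kappa^d$ and $P_m+\Gamma+\{0,1\}^d\subset P_{m+1}$ for
$m<M$. Then
\begin{equation}\label{eq-growth}
\sum_{\alpha\in P_M}|\alpha|\geq
d\Bigl(\kappa\sum_{m<M}\#P_m-\frac12\#P_M\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The set $P+[0,1]^d$ has volume $\#P$, and the integral of $\sum_ix_i$ over it is
$\sum_{\alpha\in P}(|\alpha|+d/2)$. Among the subsets of $\mathbb R^d_{\geq0}$ of
this volume, the integral is least for the simplex
$\sum_ix_i\leq(d!\,\#P)^{1/d}$. This gives \eqref{eq-moment}.

Put $\rho_m=(d!\,\#P_m)^{1/d}$. The Minkowski sum of $P_m+[0,1]^d$ and
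$\Gamma+[0,1]^d$ lies in $P_{m+1}+[0,1]^d$. If $P_m\neq\emptyset$, then the
Brunn--Minkowski inequality gives $\rho_{m+1}\geq\rho_m+\kappa$. Hence
$$
\rho_{m+1}^{d+1}\geq\rho_m^{d+1}+(d+1)\kappa\rho_m^d ,
$$
and this is also true if $P_m=\emptyset$. Summing over $m$, we get
$\rho_M\#P_M\geq(d+1)\kappa\sum_{m<M}\#P_m$. Now \eqref{eq-growth} follows from
\eqref{eq-moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
The proof has six steps.
\setcounter{step}{0}
\begin{step}[Notation]
Write $H\sim_\QQ A_0+E_0$ with $A_0$ ample and $E_0\geq0$. Fix a small rational
number $\varepsilon>0$ and put $A=H+\varepsilon A_0$. Then $A$ is ample and
$(1+\varepsilon)H\sim_\QQ A+\varepsilon E_0$. By the monotonicity of volumes,
\begin{equation}\label{eq-S}
H^n\leq A^n\leq(1+\varepsilon)^nH^n,\qquad
S(A,\mathfrak a)\geq(1+\varepsilon)^{-n}S(H,\mathfrak a).
\end{equation}
Choose a positive integer $e$ such that $eA$ is very ample, and a divisor
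$\Theta\in|eA|$. Let $\Bbbk$ be a countable algebraically closed subfield of
$\CC$ over which $Y$, $U$, $\mathfrak a$, $\pi$, and all these divisors are
defined. A $\Bbbk$-dense subvariety $Z$ of dimension $d>0$ is not contained in
$\Supp E_0$. So $H|_Z$ is nef and big, and
\begin{equation}\label{eq-degree}
A^d\cdot Z\geq H^d\cdot Z\geq1 .
\end{equation}
Choose an integer $p>e^n+n$ so large that the numbers
$$
\lambda=ep,\qquad\kappa=e(p-e^n-n)
$$
satisfy $1<\lambda/\kappa<1+\varepsilon$. Put
$R_m=H^0(Y,\cO_Y(mp\Theta))\subset\mathcal R$ for $m\geq0$, and $R_{-1}=0$. These
spaces increase with $m$. A nonzero $\varphi\in R_m$ defines the effective divisor
$\Div\varphi+mp\Theta\sim m\lambda A$. For $Z$ as above, we put
$$
h_Z(m)=\dim R_m|_Z,\qquad
\gamma_Z(M)=\kappa\sum_{m<M}h_Z(m)-\frac12h_Z(M).
$$
Since $h_Z$ is eventually a polynomial of degree $d$,
\begin{equation}\label{eq-gamma}
\lim_{M\to\infty}\frac{\gamma_Z(M)}{Mh_Z(M)}=\frac\kappa{d+1}.
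\end{equation}
\end{step}

\begin{step}[The level of a linear system]\label{step-level}
We prove the following estimate.
\begin{claim}
Let $0=\Lambda^0\subset\Lambda^1\subset\dots\subset\Lambda^a=R_M|_Z$ be any chain
of subspaces. Then the system $(\Lambda^{i-1}\subset\Lambda^i,\,1)_i$ in $\CC(Z)$
has level at least $\gamma_Z(M)$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider a descendant $\mathcal D'$ in a field $K'$ whose center $Z'$ has
dimension $d'>0$. The successive values and the iterated leading term define a
group homomorphism
$$
\CC(Z)^*\to\mathbb Z^j\times K'^*,\qquad
\varphi\mapsto(\nu(\varphi),\overline\varphi),
$$
where $j$ is the number of refinements. A space $\Lambda$ is replaced by spaces
$\Lambda_\nu\subset K'$, indexed by $\nu\in\mathbb Z^j$, of total dimension
$\dim\Lambda$. The sum which defines $v_x(\mathcal D')$ telescopes, so
$$
v_x(\mathcal D')=\sum_\nu v_x\bigl((R_M|_Z)_\nu\bigr).
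$$
If $\psi\in\mathcal R$ and $\psi|_{Z'}\neq0$, then the image of $\psi$ is a unit
for each of the successive valuations. Thus
\begin{equation}\label{eq-unit}
\nu(\psi|_Z)=0,\qquad\overline{\psi|_Z}=\psi|_{Z'} .
\end{equation}

Let $W$ be a model of $K'$, let $x\in W$ be general, and let $z\in Z'$ be its
image. Then $z\notin\Theta$, the variety $Z'$ is smooth at $z$, the morphism
$W\to Z'$ is smooth at $x$, and all the functions in the spaces $(R_m|_Z)_\nu$
with $m\leq M$ are regular at $x$. Take local coordinates $z_1,\dots,z_{d'}$ at
$z$ and complete them by $x_1,x_2,\dots$ to local coordinates at $x$. We order
the monomials $z^\alpha x^\beta$ first by $|\alpha|$ and then lexicographically.
The initial exponent of a function is the exponent of the least monomial in its
Taylor series. Initial exponents add under multiplication, and a
finite-dimensional space has as many initial exponents as its dimension. A
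function with initial exponent $(\alpha,\beta)$ has $v_x$-value $|\alpha|$. Put
$$
P_m(\nu,\beta)=\{\alpha\in\mathbb N^{d'}\mid
(\alpha,\beta)\text{ is an initial exponent of }(R_m|_Z)_\nu\}.
$$
Then
\begin{equation}\label{eq-sums}
h_Z(m)=\sum_{\nu,\beta}\#P_m(\nu,\beta),\qquad
v_x(\mathcal D')=\sum_{\nu,\beta}\ \sum_{\alpha\in P_M(\nu,\beta)}|\alpha| .
\end{equation}

Let $\Gamma\subset\mathbb N^{d'}$ be the set of initial exponents of
$H^0(Y,\cO_Y((p-d')\Theta))|_{Z'}$. Since $\Theta$ is very ample, zero and the
unit vectors are initial exponents of $H^0(Y,\cO_Y(\Theta))|_{Z'}$. Hence every
element of $\Gamma+\{0,1\}^{d'}$ is an initial exponent of $R_1|_{Z'}$. By
\eqref{eq-unit},
$$
P_m(\nu,\beta)+\Gamma+\{0,1\}^{d'}\subset P_{m+1}(\nu,\beta)\qquad(m<M).
$$

It remains to bound $\#\Gamma$. Take general sections
$\ell_0,\dots,\ell_{d'+1}$ of $\cO_Y(\Theta)$. The first $d'+1$ of them define a
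finite morphism $Z'\to\mathbb P^{d'}$, whose degree is at least $e^{d'}$ by
\eqref{eq-degree}. The function $\ell_{d'+1}/\ell_0$ generates the corresponding
field extension. So the monomials of degree $p-d'$ in
$\ell_0,\dots,\ell_{d'+1}$ in which the exponent of $\ell_{d'+1}$ is less than
$e^{d'}$ are linearly independent on $Z'$. Therefore
$$
\#\Gamma\geq\sum_{0\leq i<e^{d'}}\binom{p-i}{d'}\geq\frac{\kappa^{d'}}{d'!}.
$$
We apply \eqref{eq-growth} for each $(\nu,\beta)$ and add up. By
\eqref{eq-sums}, we get $v_x(\mathcal D')\geq d'\gamma_Z(M)$.
\end{proof}
\end{step}

\begin{step}[Two systems on each center]\label{step-systems}
For every $\Bbbk$-dense $Z$ of dimension $d>0$, we construct systems
$\mathcal P_Z$ and $\mathcal Q_Z$ in $\CC(Z)$ of level at least one, whose spaces
lie in $\mathcal R|_Z$. Each function in a member will be the restriction of an
element $\varphi$ of a specified subspace of some $R_m$. Replacing each function
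by such a divisor $\Div\varphi+mp\Theta$, we get an effective $\QQ$-divisor on
$Y$ which does not contain $Z$. We call it a {\em lift} of the member. We say
that a $\QQ$-divisor has {\em degree} $a$ if it is $\QQ$-linearly equivalent to
$aA$.

We first take $M\gg0$, depending on $Z$, and put
$$
\mathcal Q_Z=\bigl(R_{m-1}|_Z\subset R_m|_Z,\ 1/\gamma_Z(M)\bigr)_{0\leq m\leq M}.
$$
Its level is at least one by Step \ref{step-level}. We lift the functions of the
$m$-th pair to $R_m$. The degree of a lift is
$$
\frac\lambda{\gamma_Z(M)}\sum_{m\leq M}m\bigl(h_Z(m)-h_Z(m-1)\bigr),
$$
which tends to $d\lambda/\kappa$ by \eqref{eq-gamma}. So we may assume that
\begin{equation}\label{eq-Q}
\text{lifts of members of $\mathcal Q_Z$ have degree at most $(1+\varepsilon)d$.}
\end{equation}
For $Z=Y$, we apply \eqref{eq-moment} to the initial exponents of $R_M$ at a point
$x\notin\Theta$. This bounds $\ord_x(\mathcal Q_Y)$ from below by a number which
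tends to $n(A^n)^{1/n}\lambda/\kappa$. So we may also assume that
\begin{equation}\label{eq-QY}
\ord_x(\mathcal Q_Y)\geq n(H^n)^{1/n}.
\end{equation}

Next we take another $M\gg0$, independent of $Z$. For $q\geq0$, let
$G^q\subset R_M$ consist of zero and the functions $\varphi$ with
$\Div\varphi+Mp\Theta\succeq q\,\mathfrak a$. This subspace is spanned by
elements of $\Bbbk(Y)$, and it is zero for $q\gg0$. We put
$$
\mathcal P_Y=\bigl(G^{q+1}\subset G^q,\ 1/\gamma_Y(M)\bigr)_{q\geq0}.
$$
We define $\mathcal P_Z$ to be the iterated refinement of $\mathcal P_Y$ by the
valuations of Lemma \ref{lem-diff}. It is a descendant of $\mathcal P_Y$, so its
level is at least one by Step \ref{step-level}. A member of $\mathcal P_Z$
contains exactly $\dim G^q/G^{q+1}$ functions which come from the $q$-th pair. By
Lemma \ref{lem-diff}, we can lift them to $G^q$. The resulting lift
$\widetilde D$ has degree $\lambda Mh_Y(M)/\gamma_Y(M)$ and satisfies
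$$
\widetilde D\succeq\Bigl(\frac1{\gamma_Y(M)}\sum_{q\geq1}\dim G^q\Bigr)\mathfrak a .
$$
By the definition of the volume and comparison with Riemann sums,
$$
\lim_{M\to\infty}\frac1{\lambda Mh_Y(M)}\sum_{q\geq1}\dim G^q=S(A,\mathfrak a).
$$
In view of \eqref{eq-gamma}, we may therefore assume that, for every $Z$,
\begin{equation}\label{eq-P}
\widetilde D\text{ has degree at most }(1+\varepsilon)(n+1),\qquad
\widetilde D\succeq(n+1)S(A,\mathfrak a)\,\mathfrak a .
\end{equation}

We put $\mathcal D_Z=(1-\eta)\mathcal P_Z+\eta\mathcal Q_Z$ in case (i), and
$\mathcal D_Z=\mathcal Q_Z$ in case (ii). In both cases the level of
$\mathcal D_Z$ is at least one.
\end{step}

\begin{step}[A chain of centers]\label{step-chain}
We construct admissible fields $K_j$ with centers $Z_j$, and log canonical pairs
$(\omega_j,\mathcal C_j)$ in $K_j$. We start with $K_0=\CC(Y)$, the empty system
$\mathcal C_0$, and a nonzero rational $n$-form $\omega_0$ defined over $\Bbbk$.
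This pair is log canonical because no component of $\Div\omega_0$ is
$\Bbbk$-dense.

Suppose that $\dim Z_j>0$. We regard $\mathcal D_{Z_j}$ as a system in $K_j$. It
has level at least one, so some admissible $v_x$ is positive on it. Lemma
\ref{lem-threshold} (2) provides $\sigma_j\geq0$ and $w_j$. We put
$$
K_{j+1}=(K_j)_{w_j},\qquad\omega_{j+1}=(\omega_j)_{w_j},\qquad
\mathcal C_{j+1}=(\mathcal C_j+\sigma_j\mathcal D_{Z_j})_{w_j}.
$$
The new pair is log canonical by Lemma \ref{lem-threshold} (1). Since
$w_j(\mathcal D_{Z_j})>0$, some nonzero element of $\mathcal R|_{Z_j}$ has
positive value. Hence $Z_{j+1}\subsetneq Z_j$.

After $J$ steps, where $1\leq J\leq n$, the center is a closed point $y$. It is
$\Bbbk$-dense, so it lies in $U$ and on no divisor defined over $\Bbbk$. The
system $\mathcal C_{J-1}+\sigma_{J-1}\mathcal D_{Z_{J-1}}$ has level at least
$\sum_{j<J}\sigma_j$. By Lemma \ref{lem-level},
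\begin{equation}\label{eq-sigma}
\sigma_0+\dots+\sigma_{J-1}\leq1 .
\end{equation}
In case (ii), we test $(\omega_0,\sigma_0\mathcal Q_Y)$ with $\ord_y$ and use
\eqref{eq-QY}. This gives
\begin{equation}\label{eq-sigma0}
\sigma_0\leq(H^n)^{-1/n}.
\end{equation}
\end{step}

\begin{step}[Choice of the bases]
We now go backwards. Take any member $C_J$ of $\mathcal C_J$. By Lemma
\ref{lem-member}, for $j=J-1,\dots,0$ there are members $C_j$ of $\mathcal C_j$
and $D_j$ of $\mathcal D_{Z_j}$ such that
\begin{equation}\label{eq-back}
w_j(C_j+\sigma_jD_j)=a_{\omega_j}(w_j),\qquad
\overline{C_j+\sigma_jD_j}=C_{j+1}.
\end{equation}
Let $\widetilde D_j$ be a lift of $D_j$, and put
$D^{(j)}=\sum_{i<j}\sigma_i\widetilde D_i$. In this step we shrink $Y$ around $y$
whenever it is convenient. In particular, we may ignore $\Theta$ and
$\Div\omega_0$.

\begin{claim}
For $0\leq j\leq J$, the pair $(Y,D^{(j)})$ is log canonical near $y$. On some log
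resolution $(Y_j,B_j)$, where $B_j$ is the crepant pull-back of $D^{(j)}$, there
is a stratum $F_j$ of $(Y_j,B_j^{=1})$ of codimension $j$ with the following
properties. Its function field is $K_j$ as an admissible field, and the boundary
induced on it by adjunction is $C_j-\Div\omega_j$.
\end{claim}

\begin{proof}[Proof of Claim]
For $j=0$ we take $F_0=Y_0=Y$. Assume the Claim for some $j<J$. The divisor
$\widetilde D_j$ does not contain $Z_j$, which is the image of $F_j$. So, after a
modification of $Y_j$ which is an isomorphism at the generic point of $F_j$, we
may assume that $Y_j$ is a log resolution of $D^{(j+1)}$. Let $B'$ be the crepant
pull-back of $D^{(j+1)}$. It induces on $F_j$ the boundary
$$
B'_{F_j}=C_j+\sigma_jD_j-\Div\omega_j .
$$
A component of $B'_{F_j}$ whose image contains $y$ defines an admissible
valuation. Its coefficient is at most one, because
$(\omega_j,\mathcal C_j+\sigma_j\mathcal D_{Z_j})$ is log canonical. After
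shrinking $Y$, every component of $B'$ which meets $F_j$ therefore has
coefficient at most one. Hence $(Y,D^{(j+1)})$ is log canonical near $y$. This is
immediate for $j=0$, and follows from Lemma \ref{lem-inv} for $j>0$.

By \eqref{eq-back}, $w_j$ has log discrepancy zero with respect to
$(F_j,B'_{F_j})$, and the image $Z_{j+1}$ of its center contains $y$. So its center
is a stratum of $B'^{=1}$ properly contained in $F_j$. We blow up this stratum and
repeat. By \cite[Lemma 2.45]{KM}, after finitely many such blow-ups the center of
$w_j$ is a divisor $F_{j+1}$ on the strict transform of $F_j$. It is a stratum of
codimension $j+1$ with function field $K_{j+1}$. By \eqref{eq-adj} and
\eqref{eq-back}, the boundary on it is $C_{j+1}-\Div\omega_{j+1}$.
\end{proof}

The stratum $F_J$ maps to $y$. Thus $\{y\}$ is a log canonical center of
$(Y,D^{(J)})$.
\end{step}

\begin{step}[Degree and order of vanishing]
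Let $\widetilde D_*$ be the lift of a member of $\mathcal D_Y$ whose functions
all lie in $\Bbbk(Y)$. It does not pass through $y$. By \eqref{eq-sigma},
$$
D'=\sum_{j<J}\sigma_j\widetilde D_j+\Bigl(1-\sum_{j<J}\sigma_j\Bigr)\widetilde D_*
$$
is a convex combination of lifts. It agrees with $D^{(J)}$ near $y$. Let $a$ be
its degree. In case (i), \eqref{eq-Q} and \eqref{eq-P} give
$$
a\leq(1+\varepsilon)(n+1-\eta),\qquad
D'\succeq(1-\eta)(n+1)S(A,\mathfrak a)\,\mathfrak a .
$$
In case (ii) we take $D'=D^{(J)}$ instead. Since $\dim Z_j\leq n-1$ for $j\geq1$,
it follows from \eqref{eq-Q}, \eqref{eq-sigma}, and \eqref{eq-sigma0} that its
degree satisfies
$$
a\leq(1+\varepsilon)(n-1+\sigma_0)\leq(1+\varepsilon)\bigl(n-1+(H^n)^{-1/n}\bigr).
$$
If $\varepsilon$ was chosen small enough, then in both cases $a(1+\varepsilon)<t$,
and $D'\succeq c\,\mathfrak a$ by \eqref{eq-S}. We have
$D'+a\varepsilon E_0\sim_\QQ a(1+\varepsilon)H$. We obtain $D$ by adding to this
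divisor an effective $\QQ$-divisor which is defined over $\Bbbk$ and
$\QQ$-linearly equivalent to $(t-a(1+\varepsilon))H$. Nothing changes near $y$.
\end{step}
This finishes the proof of Theorem \ref{thm-div}.
\end{proof}

\section{Dominated sheaves}\label{sec5}

In this section $W$ is a smooth projective variety. For a birational morphism
$\tau\colon W'\to W$ from a smooth projective variety and a coherent sheaf
$\mathcal G'$ on $W'$, we put
$$
\tau_+\mathcal G'=\tau_*(\omega_{W'/W}\otimes\mathcal G').
$$
We say that $\mathcal G'$ is {\em $\tau$-acyclic} if
$R^i\tau_*(\omega_{W'/W}\otimes\mathcal G')=0$ for all $i>0$.

\begin{lem}[Subadditivity]\label{lem-subadd}
Let $\mathcal G_1'$ and $\mathcal G_2'$ be $\tau$-acyclic locally free sheaves on
$W'$. Then there is a morphism
$$
\tau_+(\mathcal G_1'\otimes\mathcal G_2')\to
\tau_+\mathcal G_1'\otimes\tau_+\mathcal G_2'
$$
which is the identity on the open set over which $\tau$ is an isomorphism.
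\end{lem}

\begin{proof}
We have $\tau^!=\omega_{W'/W}\otimes L\tau^*$. By Grothendieck duality,
$R\tau_*(\omega_{W'/W}\otimes-)$ is left adjoint to $L\tau^*$. By acyclicity, the
units of this adjunction are morphisms
$\mathcal G_i'\to L\tau^*\tau_+\mathcal G_i'$. Their tensor product is a morphism
$$
\mathcal G_1'\otimes\mathcal G_2'\to
L\tau^*\bigl(\tau_+\mathcal G_1'\otimes^L\tau_+\mathcal G_2'\bigr).
$$
We pass to the adjoint morphism and take the cohomology sheaves in degree zero.
\end{proof}

\begin{cons}\label{cons}
Let $g\colon(V,B)\to W$ be a log family with Hodge sheaf $\mathcal G$. Let
$U\subset W$ be a dense open set over which all the strata are smooth and all the
sheaves $R^ig_*\cO_V(K_{V/W}+B)$ are locally free. Let $\tau\colon W'\to W$ be as
above, such that $\tau^{-1}(W\setminus U)$ is a divisor contained in an snc
divisor $\Sigma$.

We take a smooth projective compactification $V'$ of $V\times_W\tau^{-1}(U)$ with
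morphisms to $V$ and $g'\colon V'\to W'$. Let $B'$ be the closure of the pull-back
of $B$. We choose $V'$ so that $B'+g'^*\Sigma$ has snc support. Then no stratum of
$B'$ lies over $\Sigma$, and $(V',B')$ is a log family over $W'$. Its Hodge sheaf
$\mathcal G'$ has the following properties.
\begin{itemize}
\item[(a)] It is locally free, by Theorem \ref{thm-hodge} (2).
\item[(b)] It equals $\tau^*\mathcal G$ over $U$, by base change. Moreover
$\tau_+\mathcal G'\subset\mathcal G$, because $V'\to V$ is birational and maps
$B'$ to $B$.
\item[(c)] It is $\tau$-acyclic. Indeed, Theorem \ref{thm-hodge} (1) gives
$H^i(W',\omega_{W'}\otimes\mathcal G'\otimes\tau^*\mathcal A)=0$ for $i>0$ and
every ample invertible sheaf $\mathcal A$. We conclude by the Leray spectral
sequence with $\mathcal A$ sufficiently ample.
\end{itemize}
\end{cons}

\begin{lem}\label{lem-tensor}
The tensor product of two dominated sheaves is dominated.
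\end{lem}

\begin{proof}
It is enough to treat two Hodge sheaves $\mathcal G_1$ and $\mathcal G_2$. We
apply Construction \ref{cons} to both, with the same $U$, $\tau$, and $\Sigma$.
We get log families $(V_i',B_i')$ with Hodge sheaves $\mathcal G_i'$. Let $V''$ be
a resolution of the dominant components of $V_1'\times_{W'}V_2'$ which is an
isomorphism over $W'\setminus\Sigma$. Let $B''$ be the horizontal part of the sum
of the pull-backs of $B_1'$ and $B_2'$. We choose $V''$ so that the union of $B''$
and the preimage of $\Sigma$ is snc. Then $(V'',B'')$ is a log family over $W'$.
Let $\mathcal G''$ be its Hodge sheaf.

We now use Viehweg's fiber product trick (see \cite[Lemmas 3.6 and 3.7]{Fn}).
Outside a subset of codimension at least two of $W'$, both families are flat.
There the fiber product is reduced and Gorenstein, and its relative dualizing
sheaf is the exterior product of those of the factors. The trace map of the
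resolution and flat base change give a generic isomorphism
$\mathcal G''\to\mathcal G_1'\otimes\mathcal G_2'$ on this open set. It extends to
$W'$ because the target is locally free. With Lemma \ref{lem-subadd}, we obtain
generic isomorphisms
$$
\tau_+\mathcal G''\to\tau_+(\mathcal G_1'\otimes\mathcal G_2')\to
\tau_+\mathcal G_1'\otimes\tau_+\mathcal G_2'\to\mathcal G_1\otimes\mathcal G_2 .
$$
The first term is the Hodge sheaf of $(V'',B'')$ over $W$.
\end{proof}

The next proof follows Step 2 of the proof of \cite[Corollary 9.5]{Fn}.

\begin{lem}\label{lem-direct}
In Setting \ref{set}, $f_*\cO_X(L)\otimes\cO_Y(A)$ is dominated for every ample
Cartier divisor $A$ on $Y$.
\end{lem}

\begin{proof}
We may assume that $f_*\cO_X(L)\neq0$. For $k=1$ the lemma follows from Theorem
\ref{thm-fund}. Let $k\geq2$. By flattening, there are birational morphisms
$\tau\colon Y'\to Y$ and $\mu\colon X'\to X$ from smooth projective varieties, and
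a morphism $f'\colon X'\to Y'$ over $f$, such that every divisor on $X'$ whose
image in $Y'$ has codimension at least two is $\mu$-exceptional. Choosing $\mu$ to
be a log resolution, we can write
$$
K_{X'}+\Delta'=\mu^*(K_X+\Delta)+E',
$$
where $E'$ is an effective $\mu$-exceptional integral divisor, $\Delta'\geq0$, and
$(X',\Delta')$ is log canonical over the generic point of $Y'$. Put
$$
L'=\mu^*L+kE'-kf'^*K_{Y'/Y}\sim_{\mathbb R}k(K_{X'/Y'}+\Delta').
$$
Since $K_{Y'/Y}\geq0$, a local section of $\tau_+((f'_*\cO_{X'}(L'))^{**})$ is a
rational section of $\mu^*\cO_X(L)$ with poles only along $\mu$-exceptional
divisors. Hence
$$
\tau_+\bigl((f'_*\cO_{X'}(L'))^{**}\bigr)\subset f_*\cO_X(L),
$$
with equality at the generic point. We apply Theorem \ref{thm-fund} to $f'$, $L'$,
and $\tau^*A$, and push forward by $\tau$. This gives a mixed-$\omega$-sheaf of
full rank in $f_*\cO_X(L)\otimes\cO_Y(K_Y+A)$.
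\end{proof}

Finally we turn singular divisors into sections.

\begin{lem}\label{lem-lift}
Let $\mathcal G$ be a dominated sheaf on $W$, let $\mathfrak b$ be a nonzero ideal
sheaf, and let $c\geq0$. Then there is a dense open set $U\subset W$ with the
following property. Let $N$ be a Cartier divisor and let
$D\succeq c\,\mathfrak b$ be an effective $\QQ$-divisor such that $N-D$ is ample.
Let $\Pi\subset U$ be a finite set of isolated points of the zero locus of
$\mathcal J(D)$. Then the global sections of
$$
\mathcal G\otimes\mathcal J(\mathfrak b^c)\otimes\cO_W(K_W+N)
$$
map onto the direct sum of its fibers at the points of $\Pi$.
\end{lem}

\begin{proof}
We may assume that $\mathcal G$ is the Hodge sheaf of a log family. Take $U$ as in
Construction \ref{cons} and disjoint from the zero locus of $\mathfrak b$. Given
$D$, we apply Construction \ref{cons} to a log resolution $\tau$ of $D$,
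$\mathfrak b$, and $W\setminus U$, with $\Supp\tau^*D\subset\Sigma$. Write
$\mathfrak b\cO_{W'}=\cO_{W'}(-E')$ and $h=\tau\circ g'$. Since
$\lfloor h^*D\rfloor\geq g'^*\lfloor cE'\rfloor$, we have
$$
\mathcal F:=h_*\cO_{V'}(K_{V'/W}+B'-\lfloor h^*D\rfloor)\ \subset\
\mathcal F_c:=\tau_+\bigl(\mathcal G'\otimes\cO_{W'}(-\lfloor cE'\rfloor)\bigr).
$$
Over $U$ the morphism $g'$ is smooth, so there
$\lfloor h^*D\rfloor=g'^*\lfloor\tau^*D\rfloor$. By (b), the above inclusion
restricts on $U$ to $\mathcal G\otimes\mathcal J(D)\subset\mathcal G$. Hence
$\mathcal F_c/\mathcal F$ has a direct summand supported on $\Pi$, and this summand
maps onto the sum of the fibers of $\mathcal G$ at $\Pi$.

Theorem \ref{thm-hodge} (1), applied to $h$ and $B^+=B'+\{h^*D\}$, gives
$$
H^1(W,\mathcal F\otimes\cO_W(K_W+N))=0 .
$$
So the global sections of $\mathcal F_c\otimes\cO_W(K_W+N)$ map onto the sum of
its fibers at $\Pi$.

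The sheaf $\cO_{W'}(-\lfloor cE'\rfloor)$ is $\tau$-acyclic by local vanishing for
multiplier ideals (see \cite[Section 9.4.A]{L}). Lemma \ref{lem-subadd} therefore
gives a morphism $\mathcal F_c\to\mathcal G\otimes\mathcal J(\mathfrak b^c)$. On
$U$ both sides are the locally free sheaf $\mathcal G|_U$. The morphism is
generically the identity, so it is the identity on $U$. The lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-n}}\label{sec6}

We prove the two theorems together.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-n}]
For Theorem \ref{thm-n}, we take any $\mathfrak a$ and put $c=0$.
\setcounter{step}{0}
\begin{step}\label{step-t}
We find rational numbers $0<t<l$ and $c'$, with $c'>c$ or $c'=c=0$, such that the
conclusion of Theorem \ref{thm-div} holds for $t$, $c'$, and every $U$.

For Theorem \ref{thm-n}, this is case (ii) of Theorem \ref{thm-div}, since
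$n-1+(H^n)^{-1/n}<n$. For Theorem \ref{thm-main}, we use \eqref{eq-main} to choose
positive rational numbers
$$
\eta<1,\qquad c_1<(1-\eta)(n+1)S(H,\mathfrak a),\qquad c_2<T(H,\mathfrak a)
$$
with $c':=c_1+(l-n-1)c_2>c$. There is an effective $D_2\sim_\QQ H$ with
$D_2\succeq c_2\,\mathfrak a$. We apply case (i) of Theorem \ref{thm-div} to
$n+1-\eta/2$, $c_1$, and $U\setminus\Supp D_2$, and we add $(l-n-1)D_2$ to the
resulting divisor. Thus $t=l-\eta/2$ works.
\end{step}

\begin{step}
Write $(l-t)H\sim_\QQ3\beta A+E_1$, where $A$ is very ample, $E_1\geq0$, and
$0<\beta<1$ is rational. Choose a positive integer $m$ with $s/m<\beta$.

As in Step 1 of the proof of \cite[Lemma 9.1]{Fn}, we may assume that $X$ is
smooth and $\Supp\Delta$ is snc. This does not change $f_*\cO_X(L)$. By Kawamata's
covering construction \cite[Lemma 3.3]{Fn}, there is a finite flat morphism
$\rho\colon W\to Y$ from a smooth projective variety such that
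$\rho^*A\sim mA_W$ for an ample Cartier divisor $A_W$, the variety $X\times_YW$ is
smooth, and its relative canonical sheaf over $W$ is the pull-back of
$\omega_{X/Y}$. The pull-backs of $\Delta$ and $L$ satisfy the assumptions of
Setting \ref{set} over $W$. By flat base change and Lemmas \ref{lem-direct} and
\ref{lem-tensor}, the sheaf
$$
\mathcal G=\rho^*\mathcal E\otimes\cO_W(sA_W)
=\bigotimes^s\bigl(\rho^*f_*\cO_X(L)\otimes\cO_W(A_W)\bigr)
$$
is dominated. Let $U_W$ be the open set given by Lemma \ref{lem-lift} for
$\mathcal G$, $\mathfrak b=\mathfrak a\cO_W$, and $c$. Choose a dense open set
$U\subset Y$ such that $\rho^{-1}(U)\subset U_W$, the morphism $\rho$ is \'etale
over $U$, the sheaf $\mathcal E$ is locally free on $U$, and $U$ meets neither
$\Supp E_1$ nor the zero locus of $\mathfrak a$.
\end{step}

\begin{step}
By Step \ref{step-t}, there are $y\in U$ and an effective $D\sim_\QQ tH$ such that
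$D\succeq c'\mathfrak a$, the pair $(Y,D)$ is log canonical near $y$, and it has a
log canonical place $F$ with center $y$. Choose a rational number $0<\delta<1$
with $\delta\ord_FD\leq\beta$ and $(1-\delta)c'\geq c$. Let $A_y$ be a general
member of $|A|$ through $y$, and put
$$
D'=(1-\delta)D+\beta A_y+E_1 .
$$
Then $(Y,D')$ is klt in a punctured neighborhood of $y$. It is not klt at $y$,
because $\ord_FD'\geq\ord_FD$. Moreover, $D'\succeq c\,\mathfrak a$, and
$$
lH-\frac smA-D'\sim_\QQ\delta tH+\Bigl(2\beta-\frac sm\Bigr)A
$$
is ample. So Lemma \ref{lem-lift} applies to $N=l\rho^*H-sA_W$, the divisor
$\rho^*D'$, and $\Pi=\rho^{-1}(y)$.

We have $\mathcal J(\mathfrak b^c)\subset\rho^*\mathcal J(\mathfrak a^c)$ (see
\cite[Example 9.5.8]{L}), and both ideals are trivial along $\Pi$. Hence the
global sections of
$$
\omega_W\otimes\rho^*\bigl(\mathcal E\otimes\mathcal J(\mathfrak a^c)\otimes
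\cO_Y(lH)\bigr)
$$
take arbitrary values on $\Pi$. The trace map $\rho_*\omega_W\to\omega_Y$ sends
such a section to a global section of
$\mathcal E_l\otimes\mathcal J(\mathfrak a^c)$, whose value at $y$ is the sum of
the values on $\Pi$. Therefore $\mathcal E_l\otimes\mathcal J(\mathfrak a^c)$ is
generated by global sections at $y$, and so on a neighborhood of $y$.
\end{step}
Both theorems are proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-points}]
Put $\mathfrak a=\prod_i\mathfrak m_{y_i}^{m_i+n-1}$, so that
$\mathcal J(\mathfrak a)=\prod_i\mathfrak m_{y_i}^{m_i}$. Define $\mu>0$ by
$\mu^n\sum_i(m_i+n-1)^n=H^n$. Counting conditions gives
$$
\vol(\pi^*H-xE)\geq\bigl(1-(x/\mu)^n\bigr)H^n .
$$
Thus $(n+1)S(H,\mathfrak a)\geq n\mu$ and $T(H,\mathfrak a)\geq\mu$. The
right-hand side of \eqref{eq-main} is at least $(l-1)\mu$, which is greater than
one by assumption. So (1) is Theorem \ref{thm-main} with $c=1$.

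For (2), note that $(r-1)n^n<(l-1)^nH^n$. By Theorem \ref{thm-main} and (1), we can
choose distinct points $y_1,\dots,y_r$ one after another in the locally free locus
of $\mathcal E$, so that the sections of $\mathcal E_l$ which vanish at
$y_1,\dots,y_{i-1}$ generate the fiber at $y_i$. The evaluation map is surjective
for these points. Surjectivity is an open condition on $(y_1,\dots,y_r)$.
\end{proof}

The following examples show that the bounds in the two theorems cannot be
improved. In both of them $f$ is the identity and $\Delta=L=0$, so that
$\mathcal E=\cO_Y$.

\begin{ex}\label{ex-linear}
Let $Y=\mathbb P^n$ and let $H$ be a hyperplane. Then
$\mathcal E_l=\cO(l-n-1)$ has no nonzero sections for $l\leq n$. Let $l\geq n+1$,
and let $\mathfrak a$ be the ideal of a linear subspace of codimension $b$, where
$1\leq b\leq n$. Averaging over monomials, we find $S(H,\mathfrak a)=b/(n+1)$ and
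$T(H,\mathfrak a)=1$. So \eqref{eq-main} reads $c<b+l-n-1$. For $c=b+l-n-1$ we
have $\mathcal J(\mathfrak a^c)=\mathfrak a^{l-n}$, and
$\cO(l-n-1)\otimes\mathfrak a^{l-n}$ has no nonzero sections.
\end{ex}

\begin{ex}\label{ex-scroll}
Let $v$ be a positive integer, let
$Y=\mathbb P_{\mathbb P^1}(\cO^{\oplus(n-1)}\oplus\cO(v))$, and let $H$ be the
tautological divisor. Then $|H|$ is free and $H^n=v$. If $n\geq2$, then
$K_Y+(n-1)H$ has degree $-1$ on the lines in a fiber. If $n=1$, then it is
$K_{\mathbb P^1}$. In both cases $\mathcal E_{n-1}$ has no nonzero sections. So the
bound in Theorem \ref{thm-n} is optimal for every $n$ and every value of
$H^n\geq2$.
\end{ex}

We end with two questions that the above arguments do not answer.

\begin{rem}\label{rem-open}
First, we do not know whether generic generation of $\mathcal E_n$ can fail for a
pair $(Y,H)$ with $H^n=1$ which is not birationally equivalent to
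$(\mathbb P^n,\cO(1))$. Second, although \eqref{eq-main} is sharp, we do not claim
that the number of points in Corollary \ref{cor-points} (2) is optimal in general.
It is natural to ask whether $\binom{l-1}{n}H^n$ general points are always allowed.
Corollary \ref{cor-points} proves this for $l=n+1$.
\end{rem}

\end{document}
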